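\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Coarse geodesic rigidity]{Holomorphic maps which are uniformly proper on a family of Kobayashi geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Kosi\'nski and Zwonek proved that a holomorphic map between $C^{2+\alpha}$ strongly pseudoconvex domains is a biholomorphism if it is an isometry on all geodesic rays landing at a given boundary point. We show that it is enough for the map to be uniformly proper, at an arbitrarily slow rate, on a coarsely dense family of such rays. This holds for $C^2$ strongly pseudoconvex domains and, if the boundaries are $C^\infty$, for every pseudoconvex target. More generally, the same condition forces the map to be proper when both domains have bounded intrinsic geometry and the source is Gromov hyperbolic. For finite type sources which are convex or lie in $\C^2$, we determine when such a map is a biholomorphism.
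\end{abstract}

\maketitle

\section{Introduction}

Biholomorphisms preserve the Kobayashi distance, and one may ask how small a part of this property suffices to recognize them. Bracci, Kosi\'nski and Zwonek gave two answers. In \cite{BKZ21} they showed that, between smooth strongly convex domains, it suffices to preserve the complex geodesics through one point of the closure. In \cite[Theorem~1.2]{BKZ24} they passed to real geodesics: if $D,G\subset\C^N$ are bounded strongly pseudoconvex domains with $C^{2+\alpha}$ boundary, $\alpha>0$, and a holomorphic map $F:D\to G$ is an isometry on every geodesic ray landing at a given $p\in\partial D$, then $F$ is a biholomorphism. We know of no later improvement of this theorem. Its proof uses the exact isometry through the Schwarz lemma, and the extra regularity through scaling and a uniqueness theorem for geodesics.

We show that the phenomenon belongs to large scale geometry. Write $K_M$ for the Kobayashi distance of $M$, and let $\mathcal F$ be a family of geodesic rays of $D$, parametrized by arc-length. We call $\mathcal F$ {\sl coarsely complete} if there is $L\geq0$ such that every point of $D$ is within Kobayashi distance $L$ of a ray of $\mathcal F$. Such a family may be countable. We say that $F:D\to G$ is {\sl uniformly proper on $\mathcal F$} if there is a function $\omega:[0,+\infty)\to\R$ with $\lim_{t\to+\infty}\omega(t)=+\infty$ such that
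\begin{equation}\label{eq:UP}
K_G(F(\gamma(s)),F(\gamma(t)))\geq\omega(|t-s|)\qquad\text{for all }\gamma\in\mathcal F,\ s,t\geq0.
\end{equation}
The hypothesis of \cite{BKZ24} is the case where $\omega(t)=t$ and $\mathcal F$ contains all rays landing at $p$.

\begin{theorem}\label{thm:A}
Let $D,G\subset\C^N$, $N\geq1$, be bounded domains such that either
\begin{enumerate}
\item[(a)] $D$ and $G$ are strongly pseudoconvex with $C^2$ boundary, or
\item[(b)] $D$ is strongly pseudoconvex, $G$ is pseudoconvex, and both have $C^\infty$ boundary.
\end{enumerate}
Let $\mathcal F$ be a coarsely complete family of geodesic rays landing at $p\in\partial D$. A holomorphic map $F:D\to G$ is a biholomorphism if and only if it is uniformly proper on $\mathcal F$.
\end{theorem}

This rests on a result which needs no boundary regularity. It concerns Zimmer's domains with {\sl bounded intrinsic geometry} \cite{Z21}, a class which includes strongly pseudoconvex domains, all bounded convex domains, and pseudoconvex domains of finite type in $\C^2$.

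\begin{theorem}\label{thm:B}
Let $D,G\subset\C^N$ be bounded domains with bounded intrinsic geometry, and assume that $(D,K_D)$ is Gromov hyperbolic. Let $\mathcal F$ be a coarsely complete family of geodesic rays with a common endpoint in the Gromov boundary. If a holomorphic map $F:D\to G$ is uniformly proper on $\mathcal F$, then $F$ is proper. Moreover, for every $\gamma\in\mathcal F$ there is $C>0$ such that
\begin{equation}\label{eq:star}
K_D(x,\gamma(t))\leq C\,K_G(F(x),F(\gamma(t)))+C\qquad\text{for all }x\in D,\ t\geq0.
\end{equation}
\end{theorem}

At a weakly pseudoconvex point the map may branch, even if it is an isometry on a family of rays filling $D$. The next theorem says exactly when this happens. If $\partial M$ is smooth and $x\in\partial M$, let $\tau_M(x)$ be the order of vanishing at $x$ of the Levi determinant, regarded as a function on $\partial M$.

\begin{theorem}\label{thm:C}
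Let $D,G\subset\C^N$ be bounded pseudoconvex domains with $C^\infty$ boundary. Assume that $D$ is of finite type, that $D$ is convex or $N=2$, and that $G$ has bounded intrinsic geometry. Let $F:D\to G$ be holomorphic and uniformly proper on a coarsely complete family of geodesic rays landing at $p\in\partial D$. Then $F$ is proper and extends smoothly to $\overline D$, and $\tau_D(p)\geq\tau_G(F(p))$. Equality holds if and only if $F$ is a biholomorphism. In particular, $F$ is a biholomorphism if $p$ is a strongly pseudoconvex point.
\end{theorem}

To prove Theorem~\ref{thm:B}, we first use a plurisubharmonic function with bounded gradient to show that $F$ cannot nearly collapse an analytic curve. This lets us transport the fibers of $F$ along the image of a ray. Gromov hyperbolicity then gathers each fiber in a ball of fixed radius, where it can be counted. The scaling by squeezing maps used afterwards, and its use to exclude critical values near the boundary, are taken from \cite{BKZ21}; see also \cite{AFGG} for real geodesics. The idea of factoring a map from the ball through a group of automorphisms goes back to Rudin \cite{Ru}.

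Section~\ref{sec:ex} shows that the main hypotheses cannot be dropped. We do not know whether Theorem~\ref{thm:A}(b) holds for $C^2$ boundaries, or whether Theorem~\ref{thm:C} holds for all pseudoconvex domains of finite type.

\section{Geodesics in Gromov hyperbolic domains}

We write $k_M$ for the Kobayashi metric, $B_M(x,r)$ for the open balls of $K_M$, and $\B$ for the unit ball of $\C^N$. We normalize by $K_\B(0,a)=\tanh^{-1}|a|$. A ray is always a geodesic ray parametrized by arc-length.

A {\sl Gromov hyperbolic domain} is a complete hyperbolic domain $D$ whose geodesic triangles are $\delta$-slim for some $\delta$. We use the following standard facts (see \cite[Chapter~III.H]{BH}). Every point of $D$ is joined by a ray to every point of the Gromov boundary $\partial_\infty D$, and distinct points of $\partial_\infty D$ are joined by a geodesic line. After enlarging $\delta$, triangles with vertices in $D\cup\partial_\infty D$ are also $\delta$-slim. Finally, the Morse lemma holds: a finite or infinite sequence $z_0,z_1,\ldots$ with
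\[
A^{-1}|i-j|-A'\leq K_D(z_i,z_j)\leq A|i-j|
\]
is within Hausdorff distance $H=H(A,A',\delta)$ of a geodesic segment with the same endpoints, respectively of a ray starting at $z_0$.

The following bounded domains are Gromov hyperbolic, and for them the identity extends to a homeomorphism $D\cup\partial_\infty D\to\overline D$: $C^2$ strongly pseudoconvex domains (\cite{BaBo}; the planar case is classical), smooth convex domains of finite type \cite{Z16,BGZ}, and smooth pseudoconvex domains of finite type in $\C^2$ \cite{Fi}. In these domains, rays landing at the same point have the same endpoint in $\partial_\infty D$.

\begin{lemma}\label{lem:fellow}
Let $\gamma,\eta$ be rays with the same endpoint in a Gromov hyperbolic domain $D$, and let $L=K_D(\gamma(0),\eta(0))$. If $t>L+\delta$, then $\gamma(t)$ is within distance $\delta$ of $\eta$. Moreover, $K_D(\gamma(t),\eta(t))\leq3L+2\delta$ for all $t\geq0$.
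\end{lemma}

\begin{proof}
If $t>L+\delta$, then $\gamma(t)$ is not within $\delta$ of a segment from $\gamma(0)$ to $\eta(0)$. By slimness, $K_D(\gamma(t),\eta(s))\leq\delta$ for some $s$. Then $|s-t|\leq L+\delta$, and the second claim follows. For $t\leq L+\delta$ it is the triangle inequality.
\end{proof}

We say that $F$ is {\sl uniformly proper at $\xi\in\partial_\infty D$} if it is uniformly proper on the family of all rays with endpoint $\xi$.

\begin{lemma}\label{lem:chain}
Let $D$ be a Gromov hyperbolic domain. Let $F:D\to G$ be holomorphic and uniformly proper on a coarsely complete family $\mathcal F$ of rays with endpoint $\xi$. Then:
\begin{enumerate}
\item $F$ is uniformly proper at $\xi$;
\item for every $A\geq1$ there is $k$ such that, whenever $z_0,\ldots,z_k\in D$ satisfy
\begin{equation}\label{eq:chain}
A^{-1}|i-j|\leq K_D(z_i,z_j)\leq A|i-j|,
\end{equation}
the set $\{F(z_0),\ldots,F(z_k)\}$ has $K_G$-diameter greater than $1$.
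\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a ray $\eta$ with endpoint $\xi$, choose $\gamma\in\mathcal F$ and $t_0$ with $K_D(\eta(0),\gamma(t_0))\leq L$. By Lemma~\ref{lem:fellow}, $K_D(\eta(t),\gamma(t_0+t))\leq3L+2\delta$ for all $t$. As $F$ does not increase distances, \eqref{eq:UP} holds for $\eta$ with $\omega-6L-4\delta$ in place of $\omega$. We rename this function $\omega$.

(2) Suppose the diameter is at most $1$, and let $m$ be the midpoint of a segment from $z_0$ to $z_k$. By the Morse lemma, $m$ is within $H=H(A,\delta)$ of some $z_j$. By slimness, $m$ is within $\delta$ of a point $\eta(t)$, where $\eta$ is a ray from $z_0$ or $z_k$ to $\xi$. Thus $t\geq k/(2A)-\delta$, while
\[
\omega(t)\leq K_G(F(\eta(0)),F(\eta(t)))\leq1+H+\delta.
\]
This is impossible for large $k$.
\end{proof}

\subsection{Charts and potentials}

Let $M\subset\C^N$ be a hyperbolic domain and $0<c<1$. A {\sl $c$-chart at $x\in M$} is an injective holomorphic map $\varphi:\B\to M$ such that $\varphi(0)=x$ and $k_M(\varphi(a);d\varphi_a(v))\geq c|v|$ for all $a\in\B$, $v\in\C^N$. Every point has a $c$-chart for some $c$. Since $K_M$ is the integrated form of $k_M$, considering the part of a path which precedes its exit from the chart gives
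\begin{equation}\label{eq:chart}
\begin{gathered}
B_M(x,cs)\subset\varphi(s\B)\quad(0<s\leq1),\\
c|a-a'|\leq K_M(\varphi(a),\varphi(a'))\leq K_\B(a,a')\quad(|a|,|a'|\leq1/2).
\end{gathered}
\end{equation}
The upper bound of course holds on all of $\B$. We consider two conditions.
\begin{enumerate}
\item[(U)] There is $c>0$ such that every point of $M$ has a $c$-chart.
\item[(P)] There are a real function $\lambda\in C^2(M)$ and $C_0>0$ such that $|d\lambda_x(v)|\leq C_0k_M(x;v)$ and the Levi form of $\lambda$ satisfies $\mathcal L\lambda(x;v)\geq k_M(x;v)^2$.
\end{enumerate}
By \eqref{eq:chart}, (U) implies that $M$ is complete hyperbolic.

A domain has bounded intrinsic geometry if it carries a complete K\"ahler metric with bounded curvature and positive injectivity radius which is comparable to the Levi form of a function with bounded gradient. Zimmer proved that the Bergman metric then has these properties, is comparable to the Kobayashi metric, and is uniformly comparable to the Euclidean metric in suitable holomorphic charts \cite[Theorems~1.2, 1.8, 5.1 and 10.1]{Z21}. So such domains satisfy (U) and (P), and this is all we use.

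For a bounded $C^2$ strongly pseudoconvex domain the two conditions can be checked directly. Let $\varrho$ be a strictly plurisubharmonic defining function. Then (P) holds for a multiple of $-\log(-\varrho)$, by the estimate
\[
k_M(x;v)^2\asymp\frac{|\partial\varrho_x(v)|^2}{\varrho(x)^2}+\frac{|v|^2}{|\varrho(x)|}
\]
of \cite{Gr}, \cite[Proposition~1.2]{BaBo}. By \cite{DGZ,DFW} there is $c>0$ such that every $x\in M$ admits an injective holomorphic map $\alpha:M\to\B$ with $\alpha(x)=0$ and $\alpha(M)\supset c\B$. Then $a\mapsto\alpha^{-1}(ca)$ is a $c$-chart at $x$.

\subsection{Scaling by squeezing maps}

A {\sl squeezing sequence} for $M$ at the points $x_n$ is a sequence of injective holomorphic maps $\alpha_n:M\to\B$ with $\alpha_n(x_n)=0$ and $\alpha_n(M)\supset r_n\B$, where $r_n\to1$. By monotonicity of the Kobayashi distance,
\begin{equation}\label{eq:conv}
K_M(\alpha_n^{-1}(a),\alpha_n^{-1}(a'))\to K_\B(a,a')\quad\text{uniformly on compacta of }\B\times\B.
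\end{equation}
Squeezing sequences exist in the following cases: $M=\B$; $M$ is a bounded $C^2$ strongly pseudoconvex domain and $x_n\to\partial M$ \cite{DGZ,DFW}; $M$ is a bounded $C^2$ domain and $x_n$ tends to a point of $\partial M$ of maximal Euclidean norm \cite[Theorem~3.1]{KZ}.

\begin{lemma}\label{lem:scaling}
Let $D$ be a Gromov hyperbolic domain with a squeezing sequence $\{\alpha_n\}$, and let $F:D\to G$ be holomorphic and uniformly proper at $\xi$. Assume that one of the following holds, with uniform convergence on compacta:
\begin{enumerate}
\item $F\circ\alpha_n^{-1}$ converges to $\Phi:\B\to G$;
\item $\beta_n\circ F\circ\alpha_n^{-1}$ converges to $\Phi:\B\to\B$, where $\{\beta_n\}$ is a squeezing sequence for $G$.
\end{enumerate}
Then $\Phi$ is uniformly proper at some point of $\partial\B$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be a ray from $\alpha_n^{-1}(0)$ to $\xi$. By the Arzel\`a--Ascoli theorem and \eqref{eq:conv}, we may assume that $\alpha_n\circ\gamma_n$ converges to a ray $\gamma$ of $\B$. Let $\eta$ be any ray of $\B$ with the same endpoint as $\gamma$, and let $\eta_n$ be a ray from $\alpha_n^{-1}(\eta(0))$ to $\xi$.

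By Lemma~\ref{lem:fellow}, $K_D(\eta_n(t),\gamma_n(t))$ is bounded independently of $n$ and $t$. Hence every limit of $\alpha_n\circ\eta_n$ is a ray from $\eta(0)$ at bounded distance from $\gamma$. The only such ray is $\eta$, so $K_D(\eta_n(t),\alpha_n^{-1}(\eta(t)))\to0$ for every $t$. Now let $n\to\infty$ in \eqref{eq:UP} for $\eta_n$, using \eqref{eq:conv} for $\{\beta_n\}$ in the second case. This gives \eqref{eq:UP} for $\Phi$ and $\eta$, with the same $\omega$.
\end{proof}

\section{The proof of Theorem~\ref{thm:B}}

By Lemma~\ref{lem:chain}(1), Theorem~\ref{thm:B} follows from the next statement. Points in the fibers of $F$ are always counted with multiplicity.

\begin{theorem}\label{thm:cover}
Let $D\subset\C^N$ be a Gromov hyperbolic domain satisfying {\rm(U)} and {\rm(P)}, and let $G\subset\C^N$ be a hyperbolic domain. Let $F:D\to G$ be holomorphic and uniformly proper at $\xi\in\partial_\infty D$.
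\begin{enumerate}
\item Every $y\in G$ has a connected neighborhood $B$ such that $F$ maps each component of $F^{-1}(B)$ properly onto $B$. All fibers are discrete and have the same number $d\in\{1,2,\ldots,\infty\}$ of points. The map $F$ is proper if and only if $d<\infty$.
\item If $G$ satisfies {\rm(U)}, then $d<\infty$, and \eqref{eq:star} holds for every ray $\gamma$ with endpoint $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S\subset G$ and $c>0$ be such that every $y\in S$ has a $c$-chart $\psi_y$ and every $x\in D$ has a $c$-chart $\varphi_x$. We shall take $S$ to be a point for (1), and $S=G$ for (2). Fix $r\in(0,1/2)$ with $\tanh^{-1}r<c/2$. If $y\in S$ and $K_G(F(x),y)<c/2$, then \eqref{eq:chart} shows that
\[
f_{x,y}:=\psi_y^{-1}\circ F\circ\varphi_x:r\B\to\B
\]
is well defined. We proceed in six steps.

\smallskip
{\sl Step 1. For every $\theta>0$ there is $\epsilon>0$ such that, for all $y\in S$, every component of $F^{-1}(B_G(y,\epsilon))$ has diameter at most $\theta$.}
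\smallskip

Otherwise there are $y_n\in S$ and components $U_n$ of $F^{-1}(B_G(y_n,1/n))$ of diameter greater than $\theta$. Below we pass to subsequences without changing notation. Call a sequence $\{x_n\}\subset D$ {\sl degenerate} if $K_G(F(x_n),y_n)\to0$ and $f_{x_n,y_n}$ converges on compacta to a map having a non-isolated zero at the origin.

Choose $x_n\in U_n$. By Montel's theorem we may assume that $f_{x_n,y_n}\to f$. The connected set $U_n$ is not contained in $B_D(x_n,\theta/2)$, so it meets $\varphi_{x_n}(s\,\partial\B)$ for every positive $s<\min\{r,\tanh(\theta/2)\}$. Therefore $f$ has a zero on each of the spheres $s\,\partial\B$, and $\{x_n\}$ is degenerate.

Put $\kappa=c^2r^2/8$. We claim that for every degenerate sequence $\{x_n\}$ there is, along a subsequence, a degenerate sequence $\{x_n'\}$ with
\begin{equation}\label{eq:next}
K_D(x_n,x_n')\leq1,\qquad\lambda(x_n')\geq\lambda(x_n)+\kappa.
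\end{equation}
Let $f=\lim f_{x_n,y_n}$, and let $Z$ be an irreducible component of $f^{-1}(0)$ of positive dimension which contains $0$. By (P), the functions
\[
u_n(a)=\lambda(\varphi_{x_n}(a))-\lambda(x_n)-c^2|a|^2
\]
are plurisubharmonic and uniformly Lipschitz on $r\B$. So we may assume that they converge uniformly to a plurisubharmonic function $u$ with $u(0)=0$. By the maximum principle on $Z$, there is $a\in Z$ with $|a|=r/2$ and $u(a)\geq0$. The points $x_n'=\varphi_{x_n}(a)$ satisfy \eqref{eq:next} for large $n$, and $K_G(F(x_n'),y_n)\to0$ because $f(a)=0$.

We may assume that $f_{x_n',y_n}\to f'$. Choose $a_j\in Z\setminus\{a\}$ converging to $a$. By \eqref{eq:chart}, for large $j$ we can write $\varphi_{x_n}(a_j)=\varphi_{x_n'}(b_{j,n})$ with
\[
\tanh(c|a_j-a|)\leq|b_{j,n}|\leq c^{-1}K_\B(a,a_j).
\]
Since $f_{x_n',y_n}(b_{j,n})=f_{x_n,y_n}(a_j)\to0$ as $n\to\infty$, the map $f'$ has nonzero zeros arbitrarily close to $0$. This proves the claim.

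Apply the claim $k$ times, and then fix a large $n$. We obtain points $z_0,\ldots,z_k$ whose images lie in $B_G(y_n,1/2)$, with $K_D(z_j,z_{j+1})\leq1$ and $\lambda(z_{j+1})\geq\lambda(z_j)+\kappa$. As $\lambda$ is $C_0$-Lipschitz for $K_D$, these points satisfy \eqref{eq:chain} with $A=\max\{1,C_0/\kappa\}$. Since $k$ is arbitrary, this contradicts Lemma~\ref{lem:chain}(2).

\smallskip
{\sl Step 2. Statement {\rm(1)} holds.}
\smallskip

Apply Step~1 with $S=\{y\}$ and $\theta=1$. The ball $B=B_G(y,\epsilon)$ is connected, and each component $U$ of $F^{-1}(B)$ is relatively compact in $D$. Hence $F:U\to B$ is proper. It is therefore a finite branched covering, and all points of $B$ have the same positive number of preimages in $U$. So the number of points in a fiber is locally constant on $G$, and hence constant. If it is finite, $F^{-1}(B)$ has finitely many components and is relatively compact, so $F$ is proper. The converse is clear.

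\smallskip
From now on $S=G$ and $\theta=cr/4$, and $\epsilon>0$ is given by Step~1. We match preimages inside each component of $F^{-1}(B_G(y,\epsilon))$. This gives, whenever $K_G(y,y')<\epsilon$, a bijection between the fibers over $y$ and $y'$ which moves every point by at most $1$. Subdividing a geodesic segment of $G$, we deduce that for all $x\in D$ and $y\in G$
\begin{equation}\label{eq:lift}
\text{there is }x'\in F^{-1}(y)\text{ with }K_D(x,x')\leq\epsilon^{-1}K_G(F(x),y)+1.
\end{equation}

\smallskip
{\sl Step 3. For every $R$ there is $m(R)$ such that a ball of radius $R$ in $D$ contains at most $m(R)$ points of any fiber.}
\smallskip

Let $y=F(x)$, and let $m$ be the number of points of $F^{-1}(y)$ in $B_D(x,\theta)$. The components of $F^{-1}(B_G(y,\epsilon))$ containing these points lie in $B_D(x,2\theta)\subset\varphi_x(\frac r2\B)$. Thus $f_{x,y}$ takes every value in $(\tanh\epsilon)\B$ at least $m$ times on $\frac r2\B$, and
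\[
m\operatorname{vol}\big((\tanh\epsilon)\B\big)\leq\int_{\frac r2\B}|\det df_{x,y}|^2.
\]
By the Cauchy estimates the integral is bounded independently of $x$. This settles the case $R=\theta/2$.

By \eqref{eq:chart}, every ball of radius $\theta$ is covered by a bounded number of balls of radius $\theta/2$. Since $D$ is geodesic, if balls of radius $\theta/2$ cover $B_D(x,R)$, then the concentric balls of radius $\theta$ cover $B_D(x,R+\theta/2)$. The general case follows by induction.

\smallskip
{\sl Step 4. There is $b>0$ such that every ray $\gamma$ with endpoint $\xi$ satisfies}
\begin{equation}\label{eq:linear}
K_G(F(\gamma(s)),F(\gamma(t)))\geq\epsilon|t-s|-b.
\end{equation}

Passing to a subray, we may take $s=0$. Choose $T_0$ such that $\omega>\delta$ on $[T_0,+\infty)$. By \eqref{eq:lift} there is $x'$ with $F(x')=F(\gamma(t))$ and
\[
L:=K_D(\gamma(0),x')\leq\epsilon^{-1}K_G(F(\gamma(0)),F(\gamma(t)))+1.
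\]
Let $\eta$ be a ray from $x'$ to $\xi$. If $t>L+\delta$, Lemma~\ref{lem:fellow} gives $t'$ with $K_D(\gamma(t),\eta(t'))\leq\delta$. Then
\[
\omega(t')\leq K_G(F(x'),F(\eta(t')))=K_G(F(\gamma(t)),F(\eta(t')))\leq\delta,
\]
so $t'<T_0$. In every case, therefore, $t\leq L+T_0+\delta$. This is \eqref{eq:linear} with $b=\epsilon(1+T_0+\delta)$.

\smallskip
Fix a ray $\gamma$ with endpoint $\xi$, and put $t_j=j\epsilon/2$ and $y_j=F(\gamma(t_j))$. Call a {\sl lift} any sequence $\{x_j\}_{j\geq0}$ with $F(x_j)=y_j$ and $K_D(x_j,x_{j+1})\leq1$.

\smallskip
{\sl Step 5. There is $R>0$ such that every lift satisfies $K_D(x_j,\gamma(t_j))<R$ for all sufficiently large $j$.}
\smallskip

By \eqref{eq:linear},
\[
\tfrac12\epsilon^2|i-j|-b\leq K_G(y_i,y_j)\leq K_D(x_i,x_j)\leq|i-j|.
\]
By the Morse lemma, the lift is within distance $H$ of a ray $\eta$, where $H$ does not depend on the lift.

Suppose that the endpoint $\xi'$ of $\eta$ differs from $\xi$, and let $\ell$ be a geodesic line from $\xi'$ to $\xi$. By Lemma~\ref{lem:fellow}, $x_j$ is at bounded distance from a point $\ell(-s_j)$ with $s_j\geq0$, and $\gamma(t_j)$ is at bounded distance from $\ell(t_j)$. Since $F(x_j)=F(\gamma(t_j))$, the distances $K_G(F(\ell(-s_j)),F(\ell(t_j)))$ are bounded. This contradicts \eqref{eq:linear}.

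Hence $\xi'=\xi$. By Lemma~\ref{lem:fellow}, for large $j$ there is $s$ with $K_D(x_j,\gamma(s))\leq H+\delta$. Applying $F$ and \eqref{eq:linear}, we get $\epsilon|s-t_j|-b\leq H+\delta$. So any $R>H+\delta+(H+\delta+b)/\epsilon$ will do.

\smallskip
{\sl Step 6. Statement {\rm(2)} holds.}
\smallskip

The bijections between the fibers over $y_j$ and $y_{j+1}$ arrange the points of all these fibers into $d$ lifts. By Step~5, any finite number of these lifts lie in $B_D(\gamma(t_j),R)$ for large $j$. Step~3 then gives $d\leq m(R)<\infty$.

It follows that $F^{-1}(y_j)\subset B_D(\gamma(t_j),R)$ for all large $j$, and for all $j$ once $R$ is enlarged. Given $x\in D$ and $t\geq0$, choose $j$ with $|t-t_j|\leq\epsilon/2$ and apply \eqref{eq:lift} with $y=y_j$. This yields \eqref{eq:star}.
\end{proof}

\section{The proof of Theorem~\ref{thm:A} and Theorem~\ref{thm:C}}

Biholomorphisms satisfy \eqref{eq:UP} with $\omega(t)=t$, so only one implication of Theorem~\ref{thm:A} needs proof. By Lemma~\ref{lem:chain}(1), in both theorems we may assume that $F$ is uniformly proper at $p$. We begin with the ball.

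\begin{lemma}\label{lem:ball}
A holomorphic map $\Phi:\B\to\B$ which is uniformly proper at a point $p\in\partial\B$ is an automorphism.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cover}, $\Phi$ is proper. For $N\geq2$, Alexander's theorem \cite{Al77} says that $\Phi$ is an automorphism. For $N=1$, $\Phi$ is a Blaschke product of some degree $d$. If $\gamma$ is a ray landing at $p$, the fibers over $\Phi(\gamma(t))$ accumulate, as $t\to+\infty$, at all of the $d$ distinct preimages of $\Phi(p)$. By \eqref{eq:star} they accumulate only at $p$, so $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}{\rm(a)}]
By Theorem~\ref{thm:cover}, $F$ is proper of some degree $d$. Let $\gamma$ be a ray landing at $p$ and put $x_n=\gamma(n)$. Choose squeezing sequences $\{\alpha_n\}$ at $x_n$ and $\{\beta_n\}$ at $F(x_n)$. Along a subsequence, $\Phi_n=\beta_n\circ F\circ\alpha_n^{-1}$ converges to a map $\Phi:\B\to\B$ fixing $0$. By Lemmas~\ref{lem:scaling} and~\ref{lem:ball}, $\Phi$ is an automorphism.

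By \eqref{eq:star}, $\alpha_n$ maps the whole fiber over $F(x_n)$ into the fixed compact set $\{a:K_\B(0,a)\leq C\}$. For large $n$, the map $\Phi_n$ is injective on a neighborhood of this set. Hence $d=1$.
\end{proof}

For the remaining proofs we recall the boundary theory of proper maps. Let $F:D\to G$ be a proper holomorphic map between bounded pseudoconvex domains in $\C^N$ with $C^\infty$ boundary, where $D$ is of finite type. Then $D$ satisfies Condition~R \cite{Ca}, so $F$ extends smoothly to $\overline D$ \cite{BC,DF82a}. If $F$ is a biholomorphism, the extension is a diffeomorphism of the closures \cite{Be}. Moreover, $\tau_D$ is finite \cite{Ni}, and by \cite{BB} every $x\in\partial D$ satisfies
\begin{equation}\label{eq:tau}
\tau_D(x)\geq\tau_G(F(x)),\quad\text{with equality if and only if }\det dF_x\neq0.
\end{equation}
Indeed, the pull-back of a defining function of $G$ is a defining function of $D$. So the Levi determinants $\Lambda_D,\Lambda_G$ satisfy $u\Lambda_D=|\det dF|^2\,(\Lambda_G\circ F)$ on $\partial D$, with $u$ smooth and positive.

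\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, $F$ is proper, so it extends smoothly and \eqref{eq:tau} holds. If $F$ is a biholomorphism, then $\det dF_p\neq0$ and equality holds at $p$.

Conversely, if equality holds at $p$, then $F$ is injective on $D\cap V$ for some neighborhood $V$ of $p$. Let $\gamma$ be a ray landing at $p$. By \eqref{eq:star}, the fiber over $F(\gamma(t))$ stays within bounded distance of $\gamma(t)$. Since $\overline D$ is the Gromov compactification of $D$, this fiber lies in $V$ for large $t$. Hence $F$ has degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}{\rm(b)}]
By part (a), it suffices to show that $G$ is strongly pseudoconvex, and we may assume $N\geq2$. The difficulty is that $G$ is not known to satisfy (U).

\smallskip
{\sl Step 1. Reduction to maps from the ball.}
\smallskip

If $G$ is the image of a smooth strongly pseudoconvex domain under a proper holomorphic map, then $\tau_G\equiv0$ by \eqref{eq:tau}, so $G$ is strongly pseudoconvex (this is a result of \cite{DF82b}). We may therefore assume that $F$ is not proper. Choose $x_n\to\partial D$ such that $F(x_n)$ converges in $G$, and a squeezing sequence $\{\alpha_n\}$ at $x_n$. Along a subsequence, $F\circ\alpha_n^{-1}$ converges to a map $\Phi:\B\to\overline G$ with $\Phi(0)\in G$.

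By \cite{DF77} there are $\mu\in(0,1)$ and a continuous plurisubharmonic function $h$ on $G$ with $-h\asymp\dist(\cdot,\partial G)^\mu$. Extend $h$ by $0$ to $\partial G$. The maximum principle for $h\circ\Phi$ gives $\Phi(\B)\subset G$, and Hopf's lemma gives
\begin{equation}\label{eq:hopf}
1-|a|\leq C\dist(\Phi(a),\partial G)^\mu,\qquad a\in\B.
\end{equation}
By Lemma~\ref{lem:scaling}, $\Phi$ is uniformly proper at a point of $\partial\B$, so Theorem~\ref{thm:cover}(1) applies to $\Phi$. Let $d$ be the number of points in its fibers. It is enough to prove that $d<\infty$, for then $\Phi:\B\to G$ is proper.

\smallskip
{\sl Step 2. The group $\Gamma=\{g\in\operatorname{Aut}(\B):\Phi\circ g=\Phi\}$ is discrete and has at least $d$ elements.}
\smallskip

The group is discrete because $\Phi$ is injective on some open set. Let $q\in\partial G$ have maximal Euclidean norm, so that $G$ is strongly convex near $q$.

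Suppose that $a_n$ are critical points of $\Phi$ with $\Phi(a_n)\to q$. Take $\alpha_n\in\operatorname{Aut}(\B)$ with $\alpha_n(a_n)=0$, and a squeezing sequence $\{\beta_n\}$ at $\Phi(a_n)$. By Lemmas~\ref{lem:scaling} and~\ref{lem:ball}, any limit of $\beta_n\circ\Phi\circ\alpha_n^{-1}$ is an automorphism. But such a limit has a critical point at $0$, a contradiction.

So there is a Euclidean ball $V$ centered at $q$ such that $W=G\cap V$ is convex and contains no critical values. By Theorem~\ref{thm:cover}(1), $\Phi$ is an unbranched covering over $W$. It therefore has $d$ distinct inverse branches $f_i:W\to\B$. For $y\in W$ near $q$, \eqref{eq:hopf} gives
\[
|(df_i)_y(v)|\leq(1-|f_i(y)|^2)^{1/2}\,k_W(y;v)\leq C\dist(y,\partial G)^{\mu/2-1}|v|.
\]
By the Hardy--Littlewood lemma, $f_i$ extends continuously to $\partial G$ near $q$. By \eqref{eq:hopf} and boundary uniqueness, the extension is a nonconstant CR map into $\partial\B$.

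A nonconstant continuous CR map between $C^\infty$ strongly pseudoconvex hypersurfaces of $\C^N$ is a $C^\infty$ local diffeomorphism \cite{PT}. Thus, near $f_1(q)$, the map $f_i\circ f_1^{-1}$ is nonconstant, holomorphic in $\B$, smooth up to $\partial\B$, and sends $\partial\B$ into $\partial\B$. Such a map extends to an automorphism $g_i$ of $\B$ \cite{Al74,Pi}. The $g_i$ are distinct, and they belong to $\Gamma$ by the identity principle.

\smallskip
{\sl Step 3. The group $\Gamma$ is finite.}
\smallskip

By Schur's theorem, a torsion group of complex matrices is conjugate to a group of unitary matrices \cite[\S36]{CR}. Hence a discrete torsion subgroup of $\operatorname{Aut}(\B)$ is finite. If $\Gamma$ is infinite, it thus contains an element $g$ of infinite order. By discreteness $g$ has no fixed point in $\B$, so it is hyperbolic or parabolic.

If $g$ is hyperbolic and $z_0$ lies on its axis, then the points $z_j=g^j(z_0)$ satisfy \eqref{eq:chain} for some $A$. They all have the same image under $\Phi$, contrary to Lemma~\ref{lem:chain}(2).

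Let $g$ be parabolic. Identify $\B$ with
\[
\Ha=\{(z,w)\in\C\times\C^{N-1}:\rho(z,w):=\re z-|w|^2>0\}
\]
so that $g$ fixes $\infty$. Then
\[
g(z,w)=(z+2\langle Uw,v\rangle+|v|^2+i\nu,\;Uw+v),
\]
with $U$ unitary, $v\in\C^{N-1}$ and $\nu\in\R$. After conjugating by a Heisenberg translation, we may assume that $Uv=v$. As $g$ has no fixed point, $(v,\nu)\neq(0,0)$. Since $K_\Ha((1,0),(T,0))=\frac12\log T$, inequality \eqref{eq:hopf} gives
\begin{equation}\label{eq:poly}
\dist(\Phi(T,0),\partial G)\geq C^{-1}T^{-1/\mu},\qquad T\geq1.
\end{equation}

The curves $c_T(\zeta)=(T+|v|^2\zeta^2+i\nu\zeta,\;\zeta v)$, $\zeta\in\C$, satisfy
\[
g(c_T(\zeta))=c_T(\zeta+1),\qquad\rho(c_T(\zeta))=T-2|v|^2(\im\zeta)^2-\nu\im\zeta.
\]
Let $\Delta_T(z,w)=(Tz,\sqrt T\,w)$, an automorphism of $\Ha$. Put $T'=\sqrt T$ if $v\neq0$, and $T'=T$ if $v=0$. As $T\to+\infty$, the curves $\sigma_T(\zeta)=\Delta_T^{-1}(c_T(T'\zeta))$ converge to
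\[
\sigma(\zeta)=(1+|v|^2\zeta^2,\zeta v)\ \text{ if }v\neq0,\qquad\sigma(\zeta)=(1+i\nu\zeta,0)\ \text{ if }v=0.
\]
The set $I=\{s\in\R:\rho(\sigma(is))>0\}$ is an open interval containing $0$. It has a finite endpoint $s_\infty$, which is a simple zero of $s\mapsto\rho(\sigma(is))$.

Fix $s\in I$, and a compact interval $J\subset I$ containing $0$ and $s$ in its interior. For large $T$, the map $u_T=\Phi\circ\Delta_T\circ\sigma_T$ is holomorphic on the strip $\{\im\zeta\in J\}$. It is bounded independently of $T$, and it has period $1/T'$ because $\Phi\circ g=\Phi$. Expand $u_T$ in powers of $e^{2\pi iT'\zeta}$ and estimate the coefficients on the two edges of the strip. This gives
\[
|u_T(is)-u_T(0)|\leq Ce^{-\varepsilon T'},
\]
with $C,\varepsilon>0$ independent of $T$. Since $u_T(0)=\Phi(T,0)$, it follows from \eqref{eq:poly} that $K_G(u_T(is),u_T(0))\to0$. As $\sigma_T(is)\to\sigma(is)\in\Ha$, we conclude that
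\begin{equation}\label{eq:collapse}
\lim_{T\to+\infty}K_G\big(\Phi(\Delta_T(\sigma(is))),\Phi(T,0)\big)=0\qquad\text{for every }s\in I.
\end{equation}

For $j\geq0$, choose $s_j$ between $0$ and $s_\infty$ such that $z_j=\sigma(is_j)$ satisfies $\rho(z_j)=2^{-j}$. The sequence $\{z_j\}$ is bounded, and $|z_j-z_{j+1}|\leq C2^{-j}$. By concavity, $\rho\geq2^{-j-1}$ on the Euclidean segment from $z_j$ to $z_{j+1}$. Hence $K_\Ha(z_j,z_{j+1})$ is bounded. On the other hand, $-\frac12\log\rho$ is a Busemann function of $\Ha$, so $K_\Ha(z_i,z_j)\geq\frac12|i-j|\log2$.

Thus the points $\Delta_T(z_j)$ satisfy \eqref{eq:chain} with $A$ independent of $T$. For every $k$, \eqref{eq:collapse} shows that the images of $\Delta_T(z_0),\ldots,\Delta_T(z_k)$ under $\Phi$ form a set of diameter less than $1$ when $T$ is large. This contradicts Lemma~\ref{lem:chain}(2). So $\Gamma$ is finite, and $d<\infty$ by Step~2.
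\end{proof}

\section{Special cases: ellipsoids, coverings and products}\label{sec:ex}

In the first three examples, the map is an isometry on a family of rays which have a common landing point and pass through every point of the source.

\begin{example}
For real $m\geq1/2$, let $\Omega_m=\{(z,w)\in\C^2:\re z>|w|^{2m}\}$. The map
\[
(z,w)\mapsto\left(\frac{z-1}{z+1},\frac{2^{1/m}w}{(z+1)^{1/m}}\right)
\]
is a biholomorphism of $\Omega_m$ onto $E_m=\{|z|^2+|w|^{2m}<1\}$. For $(z_0,w_0)\in\Omega_m$, put $\rho_0=\re z_0-|w_0|^{2m}$ and
\begin{equation}\label{eq:vertical}
\gamma(t)=(z_0+\rho_0(e^{2t}-1),w_0),\qquad t\geq0.
\end{equation}
By convexity there is a complex affine function $l$ such that $\re l(w)\leq|w|^{2m}$, with equality at $w_0$. The function $z-l(w)$ maps $\Omega_m$ into the right half-plane, and maps the slice $\{w=w_0\}$ biholomorphically onto it. So $\gamma$ is a geodesic ray, and in $E_m$ it lands at $(1,0)$.

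For an integer $k\geq2$, the map $(z,w)\mapsto(z,w^k)$ from $\Omega_{km}$ to $\Omega_m$ sends rays of the form \eqref{eq:vertical} to rays of the same form, and has degree $k$.

When $m=1$, this is a map from a strictly convex domain with real analytic boundary onto the ball. So properness cannot be improved to injectivity in Theorem~\ref{thm:B}, and strict inequality occurs in Theorem~\ref{thm:C}.

When $m=1/2$ and $k=2$, it is a map from the ball onto the convex domain $\{|z|^2+|w|<1\}$. So Theorem~\ref{thm:A}(b) fails for targets with Lipschitz boundary.
\end{example}

\begin{example}
The covering $z\mapsto e^{-z}$ from the right half-plane onto $\D\setminus\{0\}$ is an isometry on every horizontal ray tending to $\infty$ (compare \cite[Section~4]{BKZ24}). It is not proper. So condition (U) on $G$ cannot be omitted from Theorem~\ref{thm:cover}(2).
\end{example}

\begin{example}
The bidisc has bounded intrinsic geometry. Consider its rays $(\gamma_1,\gamma_2)$, where $\gamma_1,\gamma_2$ are rays of $\D$ landing at $1$. Any two of them stay at bounded distance. The self-map $(z,w)\mapsto(z,0)$, which also appears in \cite{BKZ21}, is an isometry on each of them. So Gromov hyperbolicity cannot be omitted from Theorem~\ref{thm:B}.
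\end{example}

\begin{example}
Consider the self-map $F(z,w)=(z,0)$ of $\Omega_1\cong\B$. On each ray \eqref{eq:vertical} it satisfies
\[
K_{\Omega_1}(F(\gamma(s)),F(\gamma(t)))\geq|t-s|-\tfrac12\log\left(1+|w_0|^2/\rho_0\right).
\]
So in Theorem~\ref{thm:A} the function $\omega$ cannot be allowed to depend on the ray. Nor can a coarsely complete family be replaced by the family of rays starting in a given compact set.
\end{example}

\end{document}
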